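\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{satz}{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\title{Degeneration of real covers and K\"onig's polynomials\\ with Galois group $PSL_5(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that K\"onig's two-parameter polynomial of degree $31$ has Galois group $PSL_5(2)$. For small positive values of the parameter, the cover splits into seven small real covers. From these we read off the branch cycles and see that they are linear maps of $\ff_2^5$. No classification of permutation groups, factorization of polynomials or theory of Hurwitz spaces is used. The only other input is the location of the branch points, which amounts to one polynomial division. We also prove this input by hand, so that no step depends on a computer.
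\end{abstract}

\section{Introduction}
Explicit polynomials with a prescribed Galois group over $\qq(t)$ are often found numerically, and the group then has to be proved separately. The hard part is usually to rule out the alternating and symmetric groups. Elkies (\cite{E}) does this for $M_{23}$ by counting points over a finite field. For linear groups, the usual tool is the pair of actions on points and on hyperplanes, cf.\ Malle (\cite{Ma}).

The first explicit polynomials with group $PSL_5(2)$ over $\qq(t)$ are due to K\"onig (\cite{K1}, \cite[Section 4]{K2}). His proof starts from the computed ramification of his family. Dedekind reduction and the list of primitive groups of degree $31$ leave three candidates for the group. He then interpolates a rational function of degree $24$, finds two members of the family with equal branch points, and factors the equation of their fiber product by computer. Irreducibility of the Hurwitz space carries the result to the whole family. For $PSL_6(2)$, Barth and Wenz (\cite{BW}) replace the list of groups by a theorem of Kantor on designs, but still need such factorizations.

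Here we keep only the starting point of that argument, namely that there are four branch points (Proposition \ref{branch}). All the remaining steps are replaced by a labeling of the $31$ sheets with the non-zero vectors of $\ff_2^5$, which is checked on sixteen transpositions. This proof is given in Section \ref{family}. A reader who accepts one polynomial division by machine can stop there. Section \ref{hand} proves Proposition \ref{branch} without a machine, at the price of some further local expansions.

Degenerate covers were used by Couveignes (\cite{Cou}) and K\"onig to pass from branch cycles to equations; we go in the opposite direction. Gluing real pieces along Newton polygons is the idea of Viro's patchworking (\cite{Vi}). The last step of Section \ref{hand} adapts the length-area method for quadratic differentials (\cite{St}); for the relation between such differentials and Belyi maps, cf.\ \cite{MP}.

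\section{Theoretical background}
\subsection{Monodromy}
Let $\phi=N/D\in\qq(v)(x)$ be in lowest terms, and regard $v$ as a transcendental complex number. The monodromy group of $\phi:\pp^1\cc\to\pp^1\cc$ is the Galois group of $N-tD$ over $\overline{\qq(v)}(t)$, cf.\ \cite{Voe}. It is transitive, and it is normal in the Galois group over $\qq(v,t)$.

\subsection{Limit maps}\label{limits}
Call a critical point of a rational function {\it free} if it is neither a zero nor a pole. If the function has $n$ distinct zeroes and poles on $\pp^1\cc$, its logarithmic derivative shows that there are $n-2$ free critical points, counted with multiplicity.

Let $v\to v_0$. Suppose that a substitution $x=x_0(v)+\delta(v)y$ gives $\phi\sim C(v)\psi(y)$, locally uniformly away from the zeroes and poles of a non-constant rational function $\psi$. We call $C\psi$ a {\it limit map}. By Hurwitz's theorem, each free critical point $y_0$ of $\psi$ attracts as many free critical points of $\phi$ as its multiplicity. Their critical values are $\sim C\psi(y_0)$.

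Limit maps are obtained by substituting into approximate factorizations, which we read off from Newton polygons. The sign $\approx$ means that the error in each root is small compared to its distance from all other zeroes and poles of $\phi$.

\section{The family with Galois group $PSL_5(2)$}\label{family}
\subsection{Data of the family}
Put $\eta:=v^2+1$ and
\begin{align*}
A:={}&x^5-\tfrac{2v(v+1)}{v-1}x^4-\tfrac{2v(v^3-6v^2+3v-6)}{v^2-1}x^3+8v(v^2-v+1)x^2
 -\tfrac{v^2(7v^3-3v^2+4)}{v-1}x+\tfrac{2v^5(v+1)}{v-1},\\
B:={}&x^5+\tfrac{(v-2)(4v^2-v+2)}{v^2}x^4-\tfrac{2(v^3+13v^2-4v+8)}{v+1}x^3
 -\tfrac{2v(6v^4-13v^3-3v-6)}{v^2-1}x^2\\
 &+\tfrac{v^2(9v^3-v^2+4v+4)}{v-1}x-v^4,\\
g:={}&(x-1)^2-\eta,\qquad q:=g+\tfrac{2\eta}{v+1}x,\qquad \ell:=x-1-\tfrac{\eta}{v-1},\\
N:={}&(AB)^3(x-1),\qquad D:=g^8(q\ell)^4x,\qquad \phi:=N/D.
\end{align*}
This is K\"onig's family, rescaled. For $\alpha=3v-1$, his factors are $f_0(3x)=3^{10}AB$, $g_0(3x)=9g$ and $g_1(3x)=27q\ell$. His polynomial $f=f_0^3(x-3)-tg_0^8g_1^4x$ therefore satisfies $f(3v-1,9t,3x)=3^{31}(N-tD)$, and his theorem reads as follows.

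\begin{satz}[K\"onig]\label{main}
The polynomial $N-tD$ has Galois group $PSL_5(2)$ over $\qq(v,t)$, and the extension is regular. Its ramification structure with respect to $t$ is $(2^8.1^{15},\,2^8.1^{15},\,3^{10}.1,\,8^2.4^3.2.1)$.
\end{satz}

To describe the branch points, set $\mu:=\eta/(v+1)$, $\Delta:=2v^2-v+1$ and
\begin{gather*}
S(\mu):=27\mu^5-90\mu^4+188\mu^3-200\mu^2+68\mu+8,\\
s:=-\frac{27(v+1)^3(v^2+2v-1)S(\mu)}{16v^6(v-1)^2},\qquad
p:=\frac{729\Delta^7}{4v^{10}(v-1)^2(v+1)}.
\end{gather*}
Let $t_+,t_-$ be the roots of $t^2-st+p$, with $|t_+|\ge|t_-|$.

\begin{prop}\label{branch}
Every free critical value of $\phi$ equals $t_+$ or $t_-$.
\end{prop}
It suffices to check that the numerator of $\phi'/\phi$ divides $N^2-sND+pD^2$ in $\qq(v)[x]$. This is the division mentioned in the introduction. The proof by hand is in Section \ref{hand}.

\subsection{Degeneration of the cover}
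As $v\to0$, we have $t_-\sim108v^{-4}$, $t_+\sim\frac{27}{16}v^{-6}$ and
\begin{gather*}
A\approx(x^3+8v)(x+\tfrac v2)(x-\tfrac{v^3}2),\qquad B\approx(x-\tfrac4{v^2})(x^3+v^4)(x+\tfrac{v^2}4),\\
g\approx(x-2)(x+\tfrac{v^2}2),\qquad q\approx x^2-2vx-v^2,\qquad \ell\approx x+v.
\end{gather*}
In particular $\phi$ has $11$ distinct zeroes and $7$ distinct poles (including the double pole $\infty$). It has degree $31$, cycle types $3^{10}.1$ over $0$ and $8^2.4^3.2.1$ over $\infty$, and $16$ free critical points. The seven scales $|x|=v^k$ with $k=-2,0,\frac13,1,\frac43,2,3$ give the limit maps in Table \ref{zero}.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllc}
Coordinate & Limit map & Free critical points & Number\\\hline
$Y=-\frac{v^2x}4,\ \frac{x^3}{8v},\ \frac{x^3}{v^4},\ -\frac{2x}{v^3}$ & $16v^{-4}(1+Y)^3/Y$ & $Y=\frac12$ & $1,3,3,1$\\\hline
$y=x$ & $-64v^{-6}y^6(y-1)/(y-2)^8$ & $y=-6\pm4\sqrt3$ & $2$\\
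$y=x/v,\ \ u=\frac{2y+1}{y^2}$ & $16v^{-6}u^3/((1+u)^2(1-u)^4)$ & $3u^2+2u+3=0$ & $4$\\
$y=x/v^2$ & $64v^{-6}y^2(4y+1)^3/(2y+1)^8$ & $y=-\frac16,\ \frac12$ & $2$
\end{tabular}
\caption{Limit maps for $v\to0$}\label{zero}
\end{table}

The critical value is $108v^{-4}$ in the first row and $\frac{27}{16}v^{-6}$ in the other three. So all $16$ free critical points of $\phi$ are simple. By Proposition \ref{branch}, eight lie over $t_-$ and eight over $t_+$. This gives the ramification structure in Theorem \ref{main}.

\subsection{Branch cycles}
Let $v>0$ be small and transcendental, and take $t_*:=v^{-5}$ as base point. Then $0<t_-<t_*<t_+$. Let $\tau$ be the monodromy of the circle $|t|=t_*$, run counter-clockwise. Let $\sigma_\pm$ be the monodromy of the loop which goes along the real axis to $t_\pm$, turns around it and comes back. These three permutations generate the monodromy group $G$.

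Between the seven scales, and close to the zeroes $1$, $x_1\sim-v/2$ and $x_2\sim-v^2/4$, the function $\phi$ is a monomial up to a factor close to $1$. Table \ref{sheets} lists these regions. A region with exponent $n$ contains $|n|$ points over $t_*$. Their arguments are close to those at which the monomial is positive, and $\tau$ advances the argument by $2\pi/n$. This accounts for all $31$ points. We write $[i,\vartheta]$ for the point of region $i$ with argument close to $\vartheta$; in regions 9--11 the argument is measured from the zero in question.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{clccl}
$i$ & Region & $\phi$, up to a positive factor & First point & Its label\\\hline
1 & $|x|\gg v^{-2}$ & $x^2$ & $[1,0]$ & $a+c$\\
2 & $v^{-2}\gg|x|\gg1$ & $-x^{-1}$ & $[2,\pi]$ & $b$\\
3 & $1\gg|x|\gg v^{1/3}$ & $x^6$ & $[3,0]$ & $1+a+b+c$\\
4 & $v^{1/3}\gg|x|\gg v$ & $x^{-3}$ & $[4,0]$ & $1+c$\\
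5 & $v\gg|x|\gg v^{4/3}$ & $x^6$ & $[5,0]$ & $1+a$\\
6 & $v^{4/3}\gg|x|\gg v^2$ & $x^{-3}$ & $[6,0]$ & $1+b$\\
7 & $v^2\gg|x|\gg v^3$ & $x^2$ & $[7,0]$ & $a+b$\\
8 & $v^3\gg|x|$ & $-x^{-1}$ & $[8,\pi]$ & $c$\\
9 & $|x-1|\ll1$ & $-(x-1)$ & $[9,\pi]$ & $b+c$\\
10 & $|x-x_1|\ll v$ & $(x-x_1)^3$ & $[10,0]$ & $1$\\
11 & $|x-x_2|\ll v^2$ & $(x-x_2)^3$ & $[11,0]$ & $1+b+c$
\end{tabular}
\caption{The fiber over $t_*$}\label{sheets}
\end{table}

Let $V:=\ff_4\oplus\ff_2a\oplus\ff_2b\oplus\ff_2c$, with elements $w=w_0+w_aa+w_bb+w_cc$. Let $\omega$ generate $\ff_4^\times$, and define a linear map
\[T(w):=\omega w_0+w_a(a+c)+w_bb+w_cc.\]
The labels in Table \ref{sheets} represent the eleven $T$-orbits on $V\setminus\{0\}$, and each orbit has length $|n|$. We may thus identify the fiber with $V\setminus\{0\}$ in such a way that $\tau=T$.

\begin{lemma}\label{linear}
With this identification, and with $\Tr:\ff_4\to\ff_2$ the trace,
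\[\sigma_-(w)=w+(w_a+w_b+w_c)(a+b),\qquad \sigma_+(w)=w+(\Tr w_0+w_b)(1+a).\]
\end{lemma}
\begin{proof}
Through each critical point over $t_\pm$ passes an arc lying over the segment between $t_\pm$ and $t_*$, and $\sigma_\pm$ exchanges its two ends. By locally uniform convergence, this arc follows the corresponding arc of the limit map until both ends are deep inside regions of Table \ref{sheets}. From there it continues with almost constant argument. So we only need the directions in which the limit arcs end.

For $\sigma_-$, the limit arcs are the rays $Y>0$. With $j=0,1,2$, they give the pairs
\[\begin{array}{ll|ll}
{[1,\pi]}&[2,\pi]&a&b\\
{[3,2\pi j/3]}&[4,2\pi j/3]&\omega^{-j}+a+b+c&\omega^{-j}+c\\
{[5,2\pi j/3]}&[6,2\pi j/3]&\omega^{-j}+a&\omega^{-j}+b\\
{[7,\pi]}&[8,\pi]&a+b+c&c.
\end{array}\]
Each pair has sum $a+b$, and the sixteen labels are the vectors with $w_a+w_b+w_c=1$.

For $\sigma_+$, four of the limit arcs are real intervals: $(0,1)$ and $(-\infty,0)$ for $y=x$, and $(-\frac14,0)$ and $(0,\infty)$ for $y=x/v^2$. For $y=x/v$, first consider the arc through the critical point in the upper half of the $u$-plane. It cannot meet the real axis before its ends, since the map is real and unramified there. It ends at zeroes, so at $u=0$ or $u=\infty$, in directions with $u^3>0$. In the open upper half plane the only such direction is $\arg u=2\pi/3$. Each direction carries just one lift, so the arc joins $0$ to $\infty$ with this argument at both ends.

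Now lift it by $1+1/y=\pm\sqrt{1+u}$, using the principal square root. The sign $+$ gives an arc from $y=\infty$ (argument $-2\pi/3$) to $y=0$ (argument $-\pi/3$). The sign $-$ gives an arc from $y=-\frac12$ to $y=0$, with argument $2\pi/3$ at both ends. The last two arcs are the complex conjugates of these. The resulting pairs are
\[\begin{array}{ll|ll}
{[3,0]}&[9,\pi]&1+a+b+c&b+c\\
{[3,\pi]}&[2,\pi]&1+a+b&b\\
{[7,\pi]}&[11,0]&a+b+c&1+b+c\\
{[7,0]}&[6,0]&a+b&1+b\\
{[5,\pm\pi/3]}&[4,\pm2\pi/3]&\omega^{\pm1}+a+c&\omega^{\mp1}+c\\
{[5,\pm2\pi/3]}&[10,\pm2\pi/3]&\omega^{\mp1}+a&\omega^{\pm1}.
\end{array}\]
Each pair has sum $1+a$, and the sixteen labels are the vectors with $\Tr w_0+w_b=1$.
\end{proof}

\subsection{Galois group verification}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{linear}, $G\le GL(V)=PSL_5(2)$. Consider the linear forms $L$ with $L(c)=0$ for which $w\mapsto w+L(w)c$ lies in $G$. They form a vector space. This space is stable under composition with $\tau$ and $\sigma_+$, because both fix $c$. It contains $w_a$, since $\tau^3(w)=w+w_ac$. Composing with $\sigma_+$ and then with powers of $\tau$, we see that it contains $\Tr(\omega^jw_0)+w_b$ for $j=0,1,2$. These four forms are independent, so $G$ contains every transvection with center $c$. Being transitive, $G$ contains all transvections. Hence $G=GL(V)$.

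The Galois group over $\qq(v,t)$ normalizes $G$. The stabilizer in $G$ of two distinct points $w,w'$ fixes exactly one further point, namely $w+w'$. So every permutation normalizing $G$ is additive, and the two groups are equal.
\end{proof}

\section{The branch points without a computer}\label{hand}
We now prove Proposition \ref{branch}. Of Section \ref{family} we use only the definitions and Table \ref{zero} with its critical values. We compare the sixteen free critical values $t_1,\dots,t_{16}$, as algebraic functions of $v$, with $t_\pm$ at finitely many points. A Dirichlet integral then forces equality everywhere.

\subsection{A Belyi map}
We have $(v+1)(\mu-1)=v(v-1)$, $(v+1)(2\mu-1)=\Delta$ and $(v+1)^2(\mu^2+4\mu-4)=(v^2+2v-1)^2$. These relations and an expansion in degree $12$ give
\[\lambda:=\frac{s^2}{p}=\frac{(\mu^2+4\mu-4)S(\mu)^2}{64(\mu-1)^2(2\mu-1)^7}
=4+\frac{\mu(9\mu-8)^3(\mu^2-2)^4}{64(\mu-1)^2(2\mu-1)^7}.\]
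As a function of $\mu$, this map has ramification at least $5+8+9=22$ over $0,4,\infty$, and so none elsewhere. The double cover $v\mapsto\mu$ is branched only at the roots of $\mu^2+4\mu-4$. Thus $\lambda(v)$ is also branched only over $0,4,\infty$. Its set of poles $\Sigma$ consists of $0,\pm1,\infty$ and the two roots of $\Delta$. Outside $\Sigma$, $p$ is finite and non-zero.

\subsection{Local behavior of the critical values}
\begin{lemma}\label{local}
\begin{enumerate}
\item[a)] The $t_j$ are bounded near every point outside $\Sigma$.
\item[b)] At each point of $\Sigma$, eight of the $t_j$ (the large ones) are $O(t_+)$. For the other eight (the small ones), $t_j/t_-$ has a finite limit, and the product of these limits has absolute value $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Reducing $A$ and $B$ modulo $g$, $q$ and $\ell$ gives the resultants
\[\renewcommand{\arraystretch}{1.6}
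\begin{array}{c|ccc}
&g&q&\ell\\\hline
A&-\frac{64v^4\eta^4}{(v^2-1)^2}&-\frac{16v^6\eta^4}{(v+1)^4}&-\frac{4v^3(v+1)\eta^2}{(v-1)^5}\\
B&-\frac{64v^2\eta^5}{(v^2-1)^2}&-\frac{16v^4(v-1)\eta^5}{(v+1)^5}&\frac{4v^2\eta^3}{(v-1)^5}
\end{array}\]
Together with the defining formulas, they show that for $v\ne0,\pm1,\infty,\pm i$ the seven poles are distinct from each other and from all zeroes. A free critical point cannot be much closer to a pole than all other zeroes and poles are, since the term of that pole would dominate $\phi'/\phi$. This proves a), except at $v=\pm i$.

There, put $\xi:=x-1$. The coefficients of $\xi^0,\dots,\xi^4$ vanish at $\eta=0$ to orders at least $2,2,1,1,0$ in $A$, and at least $3,2,2,1,1$ in $B$. One root of $A$ tends to $-2$, and the other nine roots of $AB$ have $\xi=O(\eta^{1/2})$. The roots of $g$, $q$, $\ell$ have $\xi\sim\pm\eta^{1/2}$, $\pm(v\eta)^{1/2}$, $\eta/(v-1)$. The resultants now show that each root of $gq$ has distance $\gtrsim|\eta|^{1/2}$ from all other zeroes and poles. For the root of $\ell$ they give distance $\gtrsim|\eta|$.

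Let $\delta:=\max(|\xi|,|\eta|^{1/2})$ and $\delta':=\max(|\xi|,|\eta|)$. The free critical points stay away from $0$ and $\infty$, and at each of them $|g|,|q|\gtrsim\delta^2$ and $|\ell|\gtrsim\delta'$. Also $A=O(\delta^4)$ and $B=O(\delta^4\delta')$. So $N=O(\delta^{24}\delta'^4)=O(D)$ at these points.

b) For $v=0$, see Table \ref{zero}. For $v=1+\eps$, let $x_0$ be the root of $q$ near $-1$; the resultants give the values of $A$ and $B$ at $x_0$. For $v=1/\eps$, put $z:=\eps x$. Then
\begin{align*}
v=1+\eps:\quad&A\approx(x-\tfrac4\eps)((x-1)^3-\tfrac\eps2)(x-x_0-\tfrac\eps8),\\
&B\approx(x^3+\tfrac{16}\eps)(x-x_0+\tfrac{\eps^3}{32})(x-\tfrac\eps{16}),\\
v=-1+\eps:\quad&A\approx(x^2+\tfrac{16}\eps)(x^2-\tfrac{3\eps}{16})(x-\tfrac\eps3),\\
&B\approx(x^2-\tfrac{48}\eps)(x+\tfrac13)(x^2+\tfrac\eps{16}),\\
v=1/\eps:\quad&\eps^5A\approx(z+2)((z-1)^2-\tfrac{2\eps}3)((z-1)^2+2\eps),\\
&\eps^5B\approx(z-\tfrac\eps9)((z+3)^2-\tfrac{8\eps}3)((z-1-\tfrac{3\eps}2)^2+\tfrac{\eps^3}8).
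\end{align*}
In these three cases $t_+$ has order $\eps^{-2}$, while $t_-\sim-432$, $1024\eps$ and $-512\eps$ respectively. Substitution gives Table \ref{others}. In each case, the rows with a factor $\eps^{-2}$ supply eight values that are $O(t_+)$. The other rows supply eight values $\sim t_-$, as one sees by evaluating at the listed points.

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cllcl}
$v$&Coordinate&Limit map&Number&Located at\\\hline
$1$&$Y=\frac{16}{\eps x^3},\frac{2(1-x)^3}{\eps},-\frac{16x}\eps,\frac{8(x_0-x)}\eps$&$-64(1+Y)^3/Y$&$3,3,1,1$&$Y=\frac12$\\
&$x=y/\eps$&$\eps^{-2}y^3(y-4)^3/(y-2)^4$&2\\
&$x=y$&$-2^{14}\eps^{-2}y^2(y-1)^6(y+1)^2/(y^2-2y-1)^8$&4\\
&$x=1+\eps y$&$2^9\eps^{-2}y/(2y-1)^4$&1\\
&$x=x_0+\eps^3y$&$2^{-12}\eps^{-2}(32y+1)^3/y^4$&1\\\hline
$-1$&$Y=\frac{\eps x^2}{16},\frac{16x^2}\eps$&$16\eps(Y-2-3/Y)^3$&$4,4$&$Y^2=-3$\\
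&$x=y/\eps$&$\eps^{-2}y^6/(y+4)^4$&1\\
&$x=y$&$-2^{16}\eps^{-2}y^6(3y+1)^3(y-1)/(y^2-2y-1)^8$&4\\
&$x=\eps y$&$16\eps^{-2}(1-3y)^3/(y(2y-1)^4(4y-1)^4)$&3\\\hline
$\infty$&$x=y$&$8\eps(9y-1)^3(y-1)/y$&2&$y=\frac{3\pm2\sqrt3}9$\\
&$z=-3+\eps^{1/2}y$&$\eps(3y^2-8)^3$&1&$y=0$\\
&$z=1+\eps^{1/2}y$&$\eps(3y^2+4-4y^{-2})^3$&4&$3y^4=-4$\\
&$z=1+\frac32\eps+\eps^{3/2}y$&$-512\eps(8y^2+1)^3$&1&$y=0$\\
&$z=y-1$&$\eps^{-2}(y^2-4)^6(y^2-1)^3/(y^8(y^2-2)^4)$&6\\
&$z=1+\eps y$&$-\eps^{-2}(2y-3)^6/((y-1)^8(y-2)^4)$&2
\end{tabular}
\caption{Limit maps and their free critical points for $v\to1,-1,\infty$}\label{others}
\end{table}

Finally, at a root of $\Delta$ we have $v-1=2v^2$, $v+1=-4v^3$ and $|v|^2=\frac12$. Expanding at $x=1$ and $x=-v$ gives
\begin{align*}
A&\approx(x-v-1)\big((x+v)^3+\tfrac{\Delta}{4v^3}\big)\big(x-1-\tfrac{\Delta}{64v^7}\big),\\
B&\approx(x+v)\big((x+v)^3-\tfrac{\Delta}{4v^6}\big)\big(x-1+\tfrac{\Delta}{64v^{10}}\big).
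\end{align*}
Put $k:=v^{-3}$. The coordinates $Y=4v^6(x+v)^3/\Delta$ and $Y=-64v^{10}(x-1)/\Delta$ both give the limit map
\[2^{-8}v^{-31}\Delta^7\cdot Y(1-Y)^3(1+kY)^3,\]
with six and two free critical points respectively. These lie at the roots of $7kY^2+4(1-k)Y-1$. The two corresponding values of $Y(1-Y)^3(1+kY)^3$ have product $-3^6(1+k)^6/(7^7k^4)$. Since $|k|^2=8$ and $|1+k|=2$, the eight values $|t_j|$ have geometric mean $\sim2^{15/2}3^37^{-7/2}|\Delta|^7$. Using $S(\frac12)=7^3/32$, one finds the same expression for $|t_-|\sim|p/s|$. The other eight values are bounded by the argument for a), and $t_+$ has a non-zero limit.
\end{proof}

\subsection{A Dirichlet integral}
\begin{proof}[Proof of Proposition \ref{branch}]
By Lemma \ref{local}, the rational function $t_1\cdots t_{16}/p^8$ has no poles. By Table \ref{zero} it equals $1$. Hence no $t_j$ vanishes outside $\Sigma$. Moreover, at each point of $\Sigma$ the limits $\gamma_j:=\lim t_j/t_\pm$ are non-zero, and $\prod|\gamma_j|=1$ holds for the large values as well as for the small ones.

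Put $\rho:=t_+/t_-$, so that $\lambda=\rho+2+\rho^{-1}$. Since $\lambda$ is branched only over $0,4,\infty$, the complement of the graph $\lambda^{-1}([0,4])$ consists of six discs, one around each point of $\Sigma$. Each disc has a coordinate $\zeta$, $|\zeta|<1$, with $\rho=\zeta^{-m}$, where $m$ is the pole order of $\lambda$. The points $v=\pm i$ lie on the graph. On each disc define
\[U_j:=\log|t_j^2/p|,\qquad h_j:=\zeta\,\frac{d}{d\zeta}\log(t_j^2/p).\]
As $\zeta\to0$, Puiseux expansion gives some $\kappa>0$ with
\begin{equation}\label{center}
U_j=\pm\log|\rho|+2\log|\gamma_j|+O(|\zeta|^\kappa),\qquad h_j=\mp m+O(|\zeta|^\kappa),
\end{equation}
where the upper sign belongs to the large values.

The $h_j$ are also locally bounded on the punctured disc, even where critical points collide. Indeed $d\log t_j/dv$ is the value of $\partial\log\phi/\partial v$ at the critical point, and this point stays away from the zeroes and poles. So $H:=\sum_j|h_j|^2$ is continuous and subharmonic on the whole disc. Its mean $M(r)$ over $|\zeta|=r$ therefore satisfies $M(r)\ge H(0)=16m^2$.

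The $U_j$ are the branches of a single function on the Riemann surface of the critical points, and this function is harmonic above $\pp^1\setminus\Sigma$. Apply Green's formula above the set $|\rho|\le R$, which includes the graph. As $|\nabla U_j|=|h_j/\zeta|$ and the graph has area zero, we get
\[\sum_{\Sigma}2\pi\int_{R^{-1/m}}^1M(r)\frac{dr}r
=-\sum_\Sigma\int_{|\rho|=R}\sum_jU_j\operatorname{Re}h_j\;d\arg\zeta
=\sum_\Sigma32\pi m\log R+o(1).\]
The last equality follows from \eqref{center}, because the terms $\log|\gamma_j|$ add up to zero in each group of eight. Letting $R\to\infty$ gives
\[\sum_\Sigma\int_0^1\big(M(r)-16m^2\big)\frac{dr}r=0.\]
So $M$ is constant on each disc, and $H$ is harmonic. Its Laplacian is $4\sum_j|h_j'|^2$, hence $h_j=\mp m$ identically. This says that each $t_j/t_\pm$ is constant. On the disc around $v=0$ the constants are $1$, by Table \ref{zero}.
\end{proof}

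\section{Concluding remarks}
Besides Theorem \ref{main}, the proof gives generators of the monodromy group as explicit linear maps, and the branch points in closed form. It verifies K\"onig's formula, but does not replace the computation by which he found it. The families for other groups in \cite{K2} are not treated here.

\begin{thebibliography}{99}
\bibitem{BW} D.~Barth, A.~Wenz, {\it A family of 4-branch-point covers with monodromy group $PSL_6(2)$}, arXiv:2004.10997.
\bibitem{Cou} J.-M.~Couveignes, {\it Tools for the computation of families of coverings}, in: Aspects of Galois theory, London Math.\ Soc.\ Lecture Note Ser.\ 256 (1999), 38--65.
\bibitem{E} N.~D.~Elkies, {\it The complex polynomials $P(x)$ with $\mathrm{Gal}(P(x)-t)\cong M_{23}$}, ANTS X, Open Book Series 1 (2013).
\bibitem{K1} J.~K\"onig, {\it A family of polynomials with Galois group $PSL_5(2)$ over $\qq(t)$}, arXiv:1308.1566.
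\bibitem{K2} J.~K\"onig, {\it Computation of Hurwitz spaces and new explicit polynomials for almost simple Galois groups}, Math.\ Comp.\ 86 (2017), 1473--1498; arXiv:1512.05533.
\bibitem{Ma} G.~Malle, {\it Multi-parameter polynomials with given Galois group}, J.\ Symbolic Comput.\ 30 (2000), 717--731.
\bibitem{MP} M.~Mulase, M.~Penkava, {\it Periods of Strebel differentials and algebraic curves defined over the field of algebraic numbers}, arXiv:math/0107119.
\bibitem{St} K.~Strebel, {\it Quadratic differentials}, Springer, 1984.
\bibitem{Vi} O.~Viro, {\it Patchworking real algebraic varieties}, arXiv:math/0611382.
\bibitem{Voe} H.~V\"olklein, {\it Groups as Galois groups}, Cambridge Univ.\ Press, 1996.
\end{thebibliography}
\end{document}
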